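# Decoy signals: a short proof of the communication lower bound for distributed nonparametric regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the minimax lower bound of Szabó and van Zanten for random design regression under arbitrary expected communication budgets. Under a Gaussian prior, the noise at each machine can be written as a sum of many independent copies of the signal, plus a remainder. By symmetry, a message says as much about each copy as about the true signal, so only a small fraction of its bits is useful. This observation replaces the analytic contraction inequalities of earlier proofs, and it also removes a logarithmic loss. We then prove the accompanying $L_2$ adaptation result, with a new estimator whose analysis uses only second moments.

## 1. Setting and results

There are $m$ machines, each holding $N=n/m$ observations
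$$X_{i\nu}=f(T_{i\nu})+\sigma\varepsilon_{i\nu},\qquad T_{i\nu}\sim U[0,1],\quad \varepsilon_{i\nu}\sim\mathcal N(0,1),$$
where all the $T_{i\nu}$ and $\varepsilon_{i\nu}$ are independent. Machine $i$ sends a finite binary string $Y_i$, which is a function of its data. The strings need not form a prefix code. The estimator $\hat f$ is a function of $Y=(Y_1,\dots,Y_m)$.

As in [1], let $(\psi_{jk})_{j\ge0,\,0\le k<2^j}$ be a compactly supported orthonormal wavelet basis of $L_2[0,1]$. We use only the following standard localisation property. For some constant $\kappa\ge1$,
$$\sum_k\psi_{jk}(t)^2\le\kappa 2^j\ \text{ for all }t,\qquad S_{jk}:=\operatorname{supp}\psi_{jk}\ \text{ has measure at most }\kappa2^{-j}.\tag{W}$$
The Besov ball $\mathcal F=B^s_{2,\infty}(L)$ consists of the $f$ with $\sup_j 2^{2js}\sum_k\langle f,\psi_{jk}\rangle^2<L^2$.

A procedure *respects the budgets* $B_1,\dots,B_m>0$ if $\mathbb E_f\operatorname{len}(Y_i)\le B_i$ for every $i$ and every $f\in\mathcal F$. Let
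$$\mathcal R=\inf\ \sup_{f\in\mathcal F}\mathbb E_f\|\hat f-f\|_2^2,$$
where the infimum is over these procedures. Throughout, $\log$ is the natural logarithm, $|\cdot|$ is the Euclidean norm, and
$$\alpha=\frac1{1+2s},\qquad \ell=\log_2n.$$

The main lower bound of Szabó and van Zanten is the following.

**Theorem 1** ([1, Theorem 2.1]). *Fix $s,L>0$ and suppose that $\ell\le m=O(n^{2s\alpha}/\log^2n)$. Let $\delta=\delta_n$ solve*
$$\frac1{N\delta}=\max\Big\{\ell,\ \sum_{i=1}^m\min(1,\ \ell\,\delta^{\alpha}B_i)\Big\}.\tag{1}$$
*Then $\mathcal R\gtrsim L^{2\alpha}\delta^{2s\alpha}$ as $n\to\infty$.*

We deduce it from a stronger, explicit bound.

**Theorem 2.** *Let $n\ge10^5$, and let $d$ be a power of two with $6\log n\le d\le N/(6\log n)$. Put*
$$\beta_i=B_i\log(2+2/B_i),\qquad V=\sum_{i=1}^m\min(1,\beta_i/d).$$
*Then*
$$\mathcal R\ \ge\ \min\Big\{\frac{L^2d^{-2s}}{16},\ \frac{\sigma^2d}{64\kappa^2NV}\Big\}.$$

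Section 3 treats the other principal $L_2$ result of [1], adaptation to unknown $s$. We do not treat the sup-norm variants.

### Previous proofs

The difficulty in Theorem 1 is to show that a message carries much less information about the signal than its length would allow.

- **The present model.** The proof in [1] extends Zhang, Duchi, Jordan and Wainwright [2]. It uses a distance-based Fano inequality, truncated likelihood ratios, and a contraction inequality that is proved coordinate by coordinate and then tensorised. Zaman and Szabó [3] generalise this method. Yuan, Guo and Huang [4] treat all local sample sizes, up to logarithmic factors, using a tensorised strong data processing inequality and a balls-and-bins analysis.
- **The white noise model.** Zhu and Lafferty [5] combine a Gaussian prior with a converse theorem from multiterminal source coding. Cai and Wei [6] obtain sharp rates from strong data processing inequalities on a hypercube.
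- **General methods.** The shortest general methods I know combine the van Trees inequality with a Fisher information bound for sub-Gaussian scores [7, 8], or Assouad's lemma with a sub-Gaussian contraction bound [9].

### What is new

Each of these routes rests on an analytic contraction estimate. Here that step is a symmetry argument of a few lines (Lemma 3). It works in any dimension and for any design matrix, so there is no one-dimensional inequality to prove and nothing to tensorise. No bounds on likelihood ratios or scores are needed. The remaining tools are elementary properties of entropy and Markov's inequality.

The inequality in Lemma 3 is a known type of Gaussian strong data processing inequality. The scalar form goes back to Erkip and Cover [10] and was used for distributed mean estimation in [11]. The symmetry argument gives the one-summand case of the inequality of Kamath and Nair [12] for sums of i.i.d. variables. A Gaussian prior was used in [5]. The contribution here is to use this symmetry to obtain a complete elementary proof of Theorem 1, including the random design and unequal expected budgets, together with the sharper Theorem 2.

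## 2. The lower bound

We use three textbook facts [13]. Information is measured in nats.

**(F1)** If $Z_1,\dots,Z_m$ are conditionally independent given $\theta$, then $I(\theta;Z_1,\dots,Z_m)\le\sum_iI(\theta;Z_i)$. If $\theta_1,\dots,\theta_K$ are independent, then $\sum_rI(\theta_r;Z)\le I(\theta_1,\dots,\theta_K;Z)$. Both follow from the chain rule.

**(F2)** For any probability mass function $w$, we have $H(Z)\le\mathbb E\log(1/w(Z))$. For any probability measure $Q$, we have $I(\theta;X)\le\mathbb E\,\mathrm{KL}(P_{X|\theta}\|Q)$. Both express the nonnegativity of relative entropy.

**(F3)** If $\theta\sim\mathcal N(0,\tau^2I_d)$, then every estimator $\hat\theta(Z)$ satisfies
$$\mathbb E|\hat\theta(Z)-\theta|^2\ge d\tau^2e^{-2I(\theta;Z)/d}.$$
Indeed, $I(\theta;Z)\ge h(\theta)-h(\theta-\hat\theta(Z))$, and the Gaussian maximises the differential entropy $h$ for a given second moment.

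### The key lemma

**Lemma 3 (decoys).** *Let $X=\Psi\theta+\sigma\varepsilon$, where $\Psi$ is a fixed matrix, $\theta$ is a centred Gaussian vector, and $\varepsilon$ is an independent standard Gaussian vector. Suppose that $\Sigma:=\operatorname{Cov}(\Psi\theta)\preceq\lambda I$, where $\lambda>0$. Then every finite-valued function $Z$ of $X$ satisfies*
$$I(\theta;Z)\le\frac{\lambda}{\sigma^2}H(Z).$$

*Proof.* Let $K=\lceil\sigma^2/\lambda\rceil$, so that $(K-1)\Sigma\preceq\sigma^2I$. Take independent copies $\theta_1,\dots,\theta_K$ of $\theta$ and an independent $W\sim\mathcal N(0,\sigma^2I-(K-1)\Sigma)$. Realise the observation as
$$X=\Psi\theta_1+\dots+\Psi\theta_K+W.$$
For each $r$, the vector $X-\Psi\theta_r$ is $\mathcal N(0,\sigma^2I)$ and independent of $\theta_r$. Thus every pair $(\theta_r,X)$ has the law of the original pair $(\theta,X)$. By (F1),
$$K\,I(\theta;Z)=\sum_{r}I(\theta_r;Z)\le I(\theta_1,\dots,\theta_K;Z)\le H(Z).\qquad\square$$

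### Proof of Theorem 2

Fix a procedure that respects the budgets, and write $d=2^j$. Draw the regression function at random:
$$f_\theta=\sum_k\theta_k\psi_{jk},\qquad \theta\sim\mathcal N(0,\tau^2I_d),\qquad \tau^2=\min\Big\{\frac{L^2}{4d^{1+2s}},\ \frac{\sigma^2}{16\kappa^2NV}\Big\}.$$
We must show that the worst-case risk is at least $d\tau^2/4$.

**Step 1: discard rare events.** Let $\Theta=\{u\in\mathbb R^d:|u|^2<4d\tau^2\}$. If $\theta\in\Theta$, then $f_\theta\in\mathcal F$. By Markov's inequality,
$$\mathbb P(\theta\notin\Theta)\le e^{-d}\,\mathbb Ee^{|\theta|^2/(4\tau^2)}=(\sqrt2/e)^d\le n^{-2}.$$

Put $\mu=\kappa N/d\ge6\log n$. Call the design $T_i=(T_{i\nu})_\nu$ *balanced* if each $S_{jk}$ contains at most $2\mu$ of its points. Each such count $C$ is binomial with mean at most $\mu$, so
$$\mathbb P(C>2\mu)\le4^{-\mu}\,\mathbb E2^C\le(e/4)^\mu\le n^{-2}.$$

Let $Z_i=Y_i$ if $T_i$ is balanced and $\operatorname{len}(Y_i)\le n^2B_i$. Otherwise let $Z_i$ be the empty string. Then $Z_i$ is a finite-valued function of the data of machine $i$. Since the budgets apply whenever $\theta\in\Theta$,
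$$\mathbb E\operatorname{len}(Z_i)\le B_i+n^2B_i\,\mathbb P(\theta\notin\Theta)\le2B_i,\qquad 
\mathbb P\big(\theta\in\Theta,\ \operatorname{len}(Y_i)>n^2B_i\big)\le n^{-2}.$$
Write $Z=(Z_1,\dots,Z_m)$ and $G=\{\theta\in\Theta,\ Z=Y\}$. As $md\le n$, a union bound gives
$$\mathbb P(G^c)\le(1+md+m)n^{-2}\le3/n.$$

**Step 2: bound the information.** Apply (F2) with $w(y)=(1-q)(q/2)^{\operatorname{len}(y)}$ and $q=B_i/(1+B_i)$. This is a probability mass function on binary strings, and it gives
$$H(Z_i)\le\log(1+B_i)+2B_i\log(2+2/B_i)\le4\beta_i.$$

Given $T_i=t$, machine $i$ observes $\Psi\theta+\sigma\varepsilon$, where $\Psi_{\nu k}=\psi_{jk}(t_\nu)$. If $t$ is balanced, then Cauchy–Schwarz and (W) give, for every $u\in\mathbb R^d$,
$$|\Psi u|^2\le\kappa d\sum_\nu\sum_ku_k^2\,\mathbf 1\{t_\nu\in S_{jk}\}\le2\kappa^2N|u|^2.$$
So Lemma 3 applies with $\lambda=2\kappa^2N\tau^2$. If $t$ is not balanced, $Z_i$ is constant. Since $\theta$ is independent of $T_i$,
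$$I(\theta;Z_i)\le I(\theta;Z_i\mid T_i)\le\frac{\lambda}{\sigma^2}H(Z_i\mid T_i)\le\frac{8\kappa^2N\tau^2}{\sigma^2}\,\beta_i.$$

Also, $Z_i$ is no more informative than the local data. By (F2), with $Q$ the law of the local data under $f=0$,
$$I(\theta;Z_i)\le\frac{N\,\mathbb E\|f_\theta\|_2^2}{2\sigma^2}=\frac{N\tau^2}{2\sigma^2}\,d.$$
Take the smaller bound for each machine and sum using (F1):
$$I(\theta;Z)\le\frac{8\kappa^2N\tau^2}{\sigma^2}\,dV\le\frac d2.$$

**Step 3: bound the risk.** For a tuple of strings $y$, let $\hat\theta(y)$ be the vector of level-$j$ coefficients of $\hat f(y)$, projected onto the closed ball $\overline\Theta$. (Set $\hat f(y)=0$ where it is undefined.) Put $D=|\hat\theta(Z)-\theta|^2$. By (F3), $\mathbb ED\ge d\tau^2/e$.

On $G$ we have $D\le\|\hat f(Y)-f_\theta\|_2^2$. Everywhere we have $D\le8d\tau^2+2|\theta|^2$. Since $\mathbb E|\theta|^4\le3d^2\tau^4$, it follows that $(\mathbb ED^2)^{1/2}\le12d\tau^2$. By Cauchy–Schwarz,
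$$\sup_{f\in\mathcal F}\mathbb E_f\|\hat f-f\|_2^2\ \ge\ \mathbb E[D\mathbf 1_G]\ \ge\ d\tau^2\Big(\frac1e-12\sqrt{3/n}\Big)\ \ge\ \frac{d\tau^2}4.\qquad\square$$

### Proof of Theorem 1

Put $x=(L^2/\delta)^\alpha$, so that
$$L^2x^{-2s}=x\delta=L^{2\alpha}\delta^{2s\alpha}.$$
Let $d$ be the power of two in $[x,2x)$. By (1) and $m\ge\ell$, we have $N\le1/\delta\le n$. The upper bound on $m$ says that $N\gtrsim n^\alpha\log^2n$. Hence $d$ grows at least like a power of $n$, and $d=O(N/\log^2n)$. So Theorem 2 applies for large $n$.

Since $2+2/B_i\le2n(1+1/(nB_i))$, we have
$$\beta_i\le B_i\log(2n)+1/n\le\ell B_i+1/n.$$
Let $\gamma=\max(1,L^{-2\alpha})$, so that $1/d\le\gamma\delta^\alpha$. By (1),
$$V\le\gamma\sum_i\min(1,\ell\delta^\alpha B_i)+1\le\frac{2\gamma}{N\delta}.$$
Theorem 2 now gives
$$\mathcal R\ge\min\Big\{\frac{4^{-s}}{16},\ \frac{\sigma^2}{128\kappa^2\gamma}\Big\}\,L^{2\alpha}\delta^{2s\alpha}.\qquad\square$$

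**Dependence on $L$.** The constant does not depend on $L$ when $L\ge1$. If all $B_i\ge1$, the same is true for every $L>0$. In that case $\beta_i\le2B_i\le L^{2\alpha}\ell B_i$ for large $n$, so the bound on $V$ holds with $\gamma=1$.

**Removing the logarithm.** Suppose that all budgets equal $B\ge1$, and keep the assumptions on $m$. Then $NV\le n\min(1,2B/d)$. Taking $d\asymp\min\{n^\alpha,(nB)^{1/(2+2s)}\}$ in Theorem 2 gives
$$\mathcal R\gtrsim n^{-2s/(1+2s)}+(nB)^{-s/(1+s)}.$$
In the intermediate regime this improves [1, Corollary 2.2] by the factor $(\log n)^{s/(1+s)}$. It agrees there with the white noise rate of [5, 6].

## 3. Adaptation from second moments

In this section all budgets equal $B$, and implied constants depend only on $s,L,\sigma,\kappa$.

**Theorem 4.** *Let $m\ge2$ and $B\ge\ell$. There is a procedure, depending only on $n,m,B$ and the basis, with the following property. For every $s,L>0$ and all large $n$, it respects the budgets on $B^s_{2,\infty}(L)$ and satisfies*
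$$\sup_{f\in B^s_{2,\infty}(L)}\mathbb E_f\|\hat f-f\|_2\lesssim n^{-s\alpha}+\min\Big\{\Big(\frac{\ell}{B}\Big)^s,\Big(\frac{\ell^2}{nB}\Big)^{\frac s{2+2s}}\Big\}+\Big(\frac{\ell}{mB}\Big)^s.\tag{2}$$

The adaptive estimator of [1] uses Lepski's method. Its analysis needs Talagrand's inequality, chi-square tail bounds and control of a random covariance matrix. We keep the idea of assigning different coefficients to different machines [1, 5], but change the final step. One team of machines chooses a direction, and a second team estimates the signal in that direction. This is a sample-splitting form of block shrinkage [14], combined with soft thresholding [15].

Let $\eta_t(x)=\operatorname{sgn}(x)(|x|-t)_+$ for $t>0$.

**Lemma 5.** *Let $\theta,A,A'$ be vectors, and let $u=A/|A|$, with $u=0$ if $A=0$. Then $\hat\theta=\eta_t(\langle A',u\rangle)\,u$ satisfies*
$$|\hat\theta-\theta|\le\min(|\theta|,|A-\theta|)+\min(|\theta|,2t)+\big(|\langle A'-\theta,u\rangle|-t\big)_+.$$

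*Proof.* Let $a=\langle\theta,u\rangle$. The span of $A$ contains both $0$ and $A$, so $|\theta-au|\le\min(|\theta|,|A-\theta|)$. If $|z|\le t$, then $\eta_t(a+z)$ lies between $0$ and $a$, and within $2t$ of $a$. Since $\eta_t$ is 1-Lipschitz, every real $z$ therefore satisfies
$$|\eta_t(a+z)-a|\le\min(|a|,2t)+(|z|-t)_+.$$
Take $z=\langle A'-\theta,u\rangle$. $\square$

### Proof of Theorem 4

**Allocation.** Form two disjoint teams of $M=\lfloor m/2\rfloor$ machines, and let $b=\lfloor B/\ell\rfloor\ge1$. In each team, every level-$j$ coefficient will be reported by $r_j$ distinct machines, where
$$r_j=\begin{cases}M,&2^j\le b/8\quad\text{(low levels)},\\ \lceil Mb/(2^{j+3}\ell)\rceil,&b/8<2^j\le Mb/8\quad\text{(middle levels)},\\ 0,&2^j>Mb/8\quad\text{(high levels)}.\end{cases}$$
There are at most $\ell$ middle levels, so
$$\sum_j2^jr_j\le Mb/4+Mb/8+Mb/4\le Mb.$$
Also $r_j\le M$. List each coefficient $r_j$ times consecutively, and deal the list cyclically to the team. Each machine receives at most $b$ coefficients, all different.

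**Messages.** For each assigned $(j,k)$, machine $i$ computes
$$x_{ijk}=\frac1N\sum_\nu X_{i\nu}\psi_{jk}(T_{i\nu})$$
and sends the integer $z$ nearest to $\sqrt n\,x_{ijk}$. It uses a sign bit, two bits per ternary digit, and the unused pair of bits as a stop symbol. This takes at most $2\log_3(1+|z|)+5$ bits.

We have $\mathbb E|x_{ijk}|\le(\|f\|_2^2+\sigma^2)^{1/2}\lesssim1$. By Jensen's inequality, the expected cost per coefficient is at most $\log_3n+O(1)$, which is at most $\ell$ for large $n$. So the budgets are respected.

**Estimator.** Let $\theta_j=(\langle f,\psi_{jk}\rangle)_k$. When $r_j\ge1$, average the reports $z/\sqrt n$ within each team. This gives independent estimates $A_j,A_j'$ of $\theta_j$. Put
$$t_j=\sqrt{2^j/(r_jN)}.$$
If $r_j\ge1$ and $t_j\le1$, define $\hat\theta_j$ from $A_j,A_j',t_j$ as in Lemma 5. Otherwise put $\hat\theta_j=0$. Finally, set $\hat f=\sum_{j,k}\hat\theta_{jk}\psi_{jk}$.

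**Two variance bounds.** Write $A_j=\theta_j+\xi+\rho$, where $\xi$ is the centred sampling error and $\rho$ is the rounding error. Write $A_j'=\theta_j+\xi'+\rho'$ in the same way. Then $|\rho|,|\rho'|\le\frac12\sqrt{2^j/n}\le t_j/2$. By (W),
$$\mathbb E|\xi|^2\le\kappa(\|f\|_2^2+\sigma^2)\,t_j^2\lesssim t_j^2.\tag{3}$$

Next we bound the variance in a single direction. By (W), a function $g$ in the span of level $j$ satisfies $\|g\|_\infty\le\sqrt{\kappa2^j}\,\|g\|_2$. Decompose $f=\sum_pf_p$ into levels, and apply this inequality to the coarser factor of each product $f_pg$:
$$\|fg\|_2\lesssim\|g\|_2\sum_{p\ge0}2^{\min(p,j)/2-ps}\le\|g\|_2\,2^{j(1-s)_+/2}\sum_{p\ge0}2^{-ps/2}.$$
For a single observation $(T,X)$, it follows that
$$\operatorname{Var}(Xg(T))\le\|fg\|_2^2+\sigma^2\|g\|_2^2\lesssim(1+2^{j(1-s)})\|g\|_2^2.$$
Fix $v$ with $|v|\le1$. For each machine $i$ of the second team, let $g_i=\sum v_k\psi_{jk}$, summed over the $k$ assigned to it. Then $\sum_i\|g_i\|_2^2\le r_j$, and hence
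$$\mathbb E\langle\xi',v\rangle^2=\frac1{r_j^2N}\sum_i\operatorname{Var}(Xg_i(T))\lesssim t_j^2\,(2^{-j}+2^{-js}).\tag{4}$$

**Risk at one level.** Suppose that $r_j\ge1$ and $t_j\le1$. By (3), the first two terms in Lemma 5 have expectation $\lesssim\min(2^{-js},t_j)$. The third term is at most
$$\big(|\langle\xi',u\rangle|-t_j/2\big)_+\le\frac{\langle\xi',u\rangle^2}{2t_j}.$$
Since $u$ is independent of $\xi'$, we may apply (4). Using $t_j2^{-js}\le\min(2^{-js},t_j)$, we obtain
$$\mathbb E|\hat\theta_j-\theta_j|\lesssim\min(2^{-js},t_j)+2^{-j}t_j.\tag{5}$$
This bound also holds when $t_j>1$, because the error is then $|\theta_j|\le L2^{-js}$.

**Summation.** We have $\|\hat f-f\|_2\le\sum_j|\hat\theta_j-\theta_j|$. Splitting the sum where the two terms cross shows that, for $\epsilon>0$ and $a\in\{1/2,1\}$,
$$\sum_j\min(2^{-js},\epsilon2^{aj})\lesssim\epsilon^{s/(s+a)}.$$

- At low levels, $t_j\lesssim2^{j/2}/\sqrt n$. By (5), these levels contribute $\lesssim n^{-s\alpha}$.
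- At middle levels, $t_j\lesssim2^j\ell/\sqrt{nB}$ and $2^j\gtrsim B/\ell$. So the first terms of (5) sum to at most a constant times the minimum in (2). The second terms sum to $\lesssim\ell^2/\sqrt{nB}\lesssim n^{-s\alpha}$.
- At high levels, $2^j\gtrsim mB/\ell$. These levels contribute at most $\sum L2^{-js}\lesssim(\ell/(mB))^s$.

This proves (2). $\square$

### Recovering the adaptive rates of [1]

Let $s_{\min}$ be the infimum of those $s>0$ for which $m^{2+2s}B^{1+2s}\ge n\ell^2$ for all large $n$. The rates in [1, Theorem 2.10] are
$$n^{-s\alpha}\quad\text{if }B\ge4L^{2\alpha}n^\alpha\ell,\qquad\qquad\Big(\frac{\ell^2}{nB}\Big)^{\frac s{2+2s}}\quad\text{otherwise}.\tag{6}$$

In the first case, every term of (2) is $\lesssim n^{-s\alpha}$. In the second case, the first two terms of (2) are at most a constant times (6). The third is too, precisely when
$$m^{2+2s}B^{1+2s}\gtrsim n\ell^{2s}.\tag{7}$$
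Condition (7) holds for every $s>s_{\min}$. Indeed, the defining inequality then holds for some $s'<s$, so $mB\ge n^{1/(2+2s')}$. Passing from $s'$ to $s$ multiplies its left side by $(mB)^{2(s-s')}$, which exceeds every power of $\ell$.

The statement in [1] also includes the endpoint $s=s_{\min}$. There, in the second case of (6), condition (7) is needed for their estimator as well. That estimator uses at most $mB/\ell$ predetermined wavelets. Taking $f$ to be a multiple of the first omitted wavelet shows that its worst-case risk is $\gtrsim(\ell/(mB))^s$. Thus Theorem 4 gives (6) for all $s>s_{\min}$, and at the endpoint whenever the estimator of [1] attains it.
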